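\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\mal}{\mathrm{mal}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sfl}{\mathsf{l}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[1]

\begin{document}
\title{Separations and Entanglement Thresholds for Classical and Quantum Non-Malleability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine whether non-malleability against classical adversaries implies non-malleability against quantum ones. It does not, for split-state codes or for seeded extractors. We construct split-state codes, with rate arbitrarily close to the capacity $1/2$ and exponentially small classical error, whose message can be complemented with probability one by entangled adversaries. An explicit version has constant rate. We also find how much entanglement such an attack requires. For long messages, the worst error against $q$ shared qubits, over all codes with classical error $\eps$, is $\min\{1,2^q\eps\}$ up to a factor $O(q^2)$. For extractors, we show that the K\"onig--Terhal theorem has no non-malleable analogue. There are one-bit non-malleable extractors that withstand $n-O(\log(n/\eps))$ bits of classical side information about a uniform $n$-bit source, and fail completely against $O(\log^3 n\,\log(1/\eps))$ qubits. With a memory of $\tau n$ qubits, for any fixed $\tau>0$, the same failure occurs at seed length and min-entropy of optimal order. The proofs rest on a one-shot bound for tampering restricted to rectangles, and on a hash family for which only quantum side information helps to find collisions.
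\end{abstract}

\begin{IEEEkeywords}
Information-theoretic security, Non-malleable codes, Non-malleable extractors, Privacy amplification, Quantum side information, Entanglement, Hash functions
\end{IEEEkeywords}

\section{Introduction}

Suppose that a message $s$ is encoded into two shares $(\sL,\sR)$, and that each share is handed to a different adversary. The adversaries cannot communicate, but they may replace the shares by $f(\sL)$ and $g(\sR)$ for arbitrary functions $f$ and $g$. They can always leave the message intact, and they can always overwrite it. A \emph{non-malleable code}~\cite{DPW} guarantees that they can do essentially nothing else. That is, there are a number $p$ and a measure $Q$, neither depending on $s$, such that
\begin{equation}
\mathrm{Law}\big(\Dec(f(\sL),g(\sR))\big)\approx p\,\delta_s+Q . \label{eq:intro1}
\end{equation}
A related requirement arises in privacy amplification over an unauthenticated channel. There, a weak secret $X$ is hashed with a public seed $Y$, and the adversary may substitute a seed $Y'\neq Y$. A \emph{non-malleable extractor}~\cite{DW} is a hash function $F$ for which
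\begin{equation}
\big(F(X,Y),F(X,Y'),Y\big)\approx\big(U,F(X,Y'),Y\big), \label{eq:intro2}
\end{equation}
where $U$ is uniform and independent of the rest. We ask whether \eqref{eq:intro1} and \eqref{eq:intro2}, once established for classical adversaries, remain valid for quantum ones.

\subsection{Motivations}
For ordinary extractors with short outputs, the answer is yes. K\"onig and Terhal~\cite{KT} proved that every one-bit strong extractor with error $\eps$ has error $O(\sqrt\eps)$ against quantum side information, at a cost of $\log(1/\eps)$ in min-entropy. For $m$ output bits the error is $O(\sqrt{2^m\eps})$~\cite{BFS}. A similar theorem holds for multi-source extractors in the quantum Markov model~\cite{APS}. Such theorems are valuable because they apply to every construction at once.

No theorem of this kind is available for non-malleability. Aggarwal, Chung, Lin and Vidick~\cite{ACLV} identified the obstacle for extractors: the adversary chooses $Y'$ by a measurement that depends on $Y$. They also explain how this difficulty invalidated two earlier security proofs. For codes, Aggarwal, Boddu and Jain~\cite{ABJ} raised the question of security against shared entanglement, and Boddu, Goyal, Jain and Ribeiro~\cite{BGJR} note that it is unclear whether the classical schemes survive. Security has therefore been proved one construction at a time. To our knowledge, it was not known whether this is necessary, since there was neither a general implication nor a counterexample.

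\subsection{Main Contributions}
We settle the question in both models, and we quantify the quantum resources involved.
\begin{enumerate}
\item In Section~\ref{sec:codes}, we exhibit split-state codes with exponentially small classical error whose message can be complemented with certainty by entangled adversaries. The codes can approach the capacity $1/2$, or they can be explicit with constant rate (Theorem~\ref{thm:codes}).
\item In the same section, we locate the entanglement threshold for long messages (Theorem~\ref{thm:threshold}). Every code with classical error $\eps$ remains secure against $(1-\tau)\log(1/\eps)$ shared qubits. Some codes have constant error against $(1+\tau)\log(1/\eps)$ shared qubits.
\item In Section~\ref{sec:ext}, we construct non-malleable extractors, with any output length, for which a quantum adversary finds $Y'\neq Y$ with $F(X,Y')=F(X,Y)$ (Theorem~\ref{thm:ext}). Their classical error can be exponentially small. Alternatively, the quantum memory can be polylogarithmic, which is optimal up to a factor $O(\log^3n)$ (Theorem~\ref{thm:storage}). As a consequence, the Dodis--Wichs protocol can be classically secure and yet admit a quantum forgery (Corollary~\ref{cor:dw}).
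\end{enumerate}
Our counterexamples are built for the purpose. They rule out a general implication, but they do not attack any previously published construction.

\subsection{Related Works}
Cheraghchi and Guruswami~\cite{CG} determined the capacity of split-state codes, and Li~\cite{Li} gave explicit codes with constant rate and exponentially small error. Specific codes were proved secure against entanglement in~\cite{ABJ,BGJR,Boddu}, and bounded entanglement was studied in~\cite{BB}. Specific quantum-proof non-malleable extractors appear in~\cite{ACLV,BJK}.

The closest earlier separation is due to Gavinsky \emph{et al.}~\cite{GKKRW}. They gave an ordinary extractor with a long output that withstands about $\sqrt n$ bits of classical storage but not $O(\log n)$ qubits. By~\cite{KT}, no such failure of ordinary extraction is possible for a one-bit output. Our attack exploits the tampered seed instead.

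We borrow several ideas. The measurement in our attack is the hidden-matching measurement~\cite{BJKer,GKKRW}, applied to weak phase-encoded pulses as in~\cite{AL}. The key-dependent selection of bits in our hash family resembles Lamport's signature~\cite{Lamport}. The last step of the extractor construction adapts the probabilistic argument of~\cite{DW}. Lombardi \emph{et al.}~\cite{LMQW} hid tests of quantumness inside computationally secure schemes, and we similarly hide a nonlocal game inside a code. Summing over all values of a short leakage is a standard step, used for non-malleability in~\cite{BFOSV}. Our upper bound on the power of entanglement uses the decomposition of Vidal and Tarrach~\cite{VT}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} defines the security measures and lists the known results that we use. Sections~\ref{sec:codes} and~\ref{sec:ext} state our results for codes and extractors respectively. Section~\ref{sec:oneshot} collects the one-shot bounds, from which the theorems are derived in Section~\ref{sec:proofs}. Section~\ref{sec:concl} concludes. The one-shot bounds are proved in the Appendices.

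\section{Preliminaries and Security Measures}\label{sec:prelim}
Logarithms are to base $2$, all alphabets are finite, and $[D]=\{1,\ldots,D\}$. We write $\delta_s$ for the point mass at $s$ and $\|\cdot\|$ for the $\ell_1$ or trace norm. The distance between two distributions or states is half the norm of their difference.

\subsection{Split-State Codes}
A \emph{code} $\cC$ with message set $\cS$, $|\cS|\ge2$, consists of a randomized encoder $\Enc(s)=(\sL,\sR)$ and a deterministic decoder with values in $\cS_\bot=\cS\cup\{\bot\}$, such that $\Dec(\Enc(s))=s$ always. If $\cS=\{0,1\}^m$ and each share has $n$ bits, the rate is $m/(2n)$.

In an attack with $q$ \emph{shared qubits}, the adversaries hold a state on $\mathbb C^{2^q}\otimes\mathbb C^{2^q}$ and unlimited shared randomness, both independent of the codeword. Each one makes a measurement that depends on its share, and outputs a new share. Classical attacks are those with $q=0$. An attack produces a family $\mu=(\mu_s)_{s\in\cS}$, where $\mu_s$ is the law of the decoder's output when the message is $s$.

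\begin{definition}[\cite{DPW,ABJ}]
The malleability of a family $\mu$ is
\begin{equation}
\mal(\mu):=\min_{p,Q}\ \max_{s\in\cS}\ \tfrac12\|\mu_s-p\,\delta_s-Q\| ,
\end{equation}
where $p\ge0$ and $Q$ is a nonnegative measure on $\cS_\bot$ with $p+\|Q\|=1$. The error $\err_q(\cC)$ is the supremum of $\mal(\mu)$ over all attacks with $q$ shared qubits.
\end{definition}

Since $\mal$ is convex, it suffices to consider pure shared states without shared randomness, and deterministic attacks $(f,g)$ when $q=0$. Restricting the message set, and decoding the discarded messages as $\bot$, does not increase the error.

\subsection{Non-Malleable Extractors}
\begin{definition}[\cite{DW}]
A function $F:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ is a $(k,\eps)$-non-malleable extractor if the two sides of \eqref{eq:intro2}, with $Y'=A(Y)$, are within distance $\eps$ whenever $H_{\min}(X)\ge k$, the seed $Y$ is uniform and independent of $X$, and $A$ is a map without fixed points.
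\end{definition}

Classical side information is handled by conditioning on its value. In particular, if $X$ is uniform and the adversary stores $n-k-\log(1/\eps)$ bits, the distance is at most $2\eps$.

A \emph{quantum attack}~\cite{ACLV} starts from a classical-quantum state $\rho_{XE}$. The adversary applies a channel to $(Y,E)$ that outputs a seed $Y'$, always different from $Y$, and a residual system $E'$. The \emph{error of the attack} is the distance between the two sides of \eqref{eq:intro2} when $(Y',E')$ is appended to both. If $X$ is uniform and $E$ consists of $b$ qubits, then $H_{\min}(X|E)\ge n-b$.

\subsection{Games and Known Results}
In a \emph{game}, a referee draws a coin $w\in\mathcal W$ from a law $P_W$ and sends questions $x_w$ and $y_w$ to two players. They answer $a\in\mathcal A$ and $b\in\mathcal B$ without communicating, and they win if a predicate $V(w,a,b)$ equals $1$. The classical value $\omega$ is their largest winning probability with shared randomness only. We use three published results.

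\begin{fact}\label{f:codes}
(a)~\cite{CG} For every $\tau>0$ there is $c>0$ such that, for all large $n$, some code with $n$-bit shares has $m\ge(1-\tau)n$ and $\err_0\le2^{-cn}$.
(b)~\cite{Li} There is $c>0$ such that, for all large $n$, some explicit code with $n$-bit shares and polynomial-time encoder and decoder has $m\ge cn$ and $\err_0\le2^{-cn}$.
\end{fact}

\begin{fact}[\cite{CHTW,Raz}]\label{f:magic}
There is $c_0>0$ such that, for every $t\ge1$, some game with a uniform $4t$-bit coin, $2t$-bit questions and answers, and a polynomial-time predicate has $\omega\le2^{-c_0t}$ and is won with certainty using $2t$ EPR pairs.
\end{fact}
This is the $t$-fold parallel repetition of the row--column magic square game, with each row and column chosen by two random bits.

\begin{fact}[Khot--Vishnoi game~\cite{BRSW}]\label{f:kv}
For every integer $q\ge1$ and every $\eta\in[0,1/2]$, some game has $\omega\le2^{-q\eta/(1-\eta)}$ and is won with probability at least $(1-2\eta)^2$ using $q$ EPR pairs.
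\end{fact}

\section{Entangled Tampering of Split-State Codes}\label{sec:codes}
We begin with the separation.

\begin{theorem}[Failure under Entanglement]\label{thm:codes}
Fix $\tau>0$. For all large $n$ there is a code with $n$-bit shares, rate at least $1/2-\tau$ and classical error $2^{-\Omega(n)}$, together with an attack using at most $\tau n$ EPR pairs, such that every message decodes to its bitwise complement with probability one.

The same holds, with some positive constant rate, for an explicit code whose encoder and decoder run in polynomial time.
\end{theorem}

The proof is given in Section~\ref{sec:prf1}. The attack has malleability at least $1-2^{-m}$ for $m$-bit messages. It concerns only the law of the decoded message, so it also violates any stronger definition that includes the adversaries' registers.

To measure the entanglement that is needed, let $\Delta_m(q,\eps)$ be the supremum of $\err_q(\cC)$ over all codes $\cC$, of any length, with $m$-bit messages and $\err_0(\cC)\le\eps$.

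\begin{theorem}[Entanglement Threshold]\label{thm:threshold}
For all integers $m,q\ge1$ and all $\eps\in(0,1)$,
\begin{equation}
\frac{\min\{1,2^q\eps\}}{96\,q^2}\ \le\ \Delta_m(q,\eps)\ \le\ 20\cdot2^q\eps+2^{1-m}. \label{eq:threshold}
\end{equation}
Moreover, if $\tau>0$ and $q\ge(1+\tau)\log(1/\eps)$, then
\begin{equation}
\Delta_m(q,\eps)\ge\frac{\tau^2}{48(1+\tau)^2}. \label{eq:threshold2}
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:prf2}. For $m\ge\log(1/\eps)$, the bounds in \eqref{eq:threshold} determine $\Delta_m$ up to a factor $O(q^2)$. In this regime the threshold is $\log(1/\eps)$ qubits to first order. With $q\le(1-\tau)\log(1/\eps)$, every code keeps error $O(\eps^\tau)$. With $q\ge(1+\tau)\log(1/\eps)$, some code has error bounded away from zero. Thus each shared qubit may cost one bit of security, and asymptotically it costs no more.

\section{Quantum Side Information for Non-Malleable Extractors}\label{sec:ext}
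In the next result, the parameter $r$ trades seed length against quantum memory.

\begin{theorem}[Failure under Quantum Side Information]\label{thm:ext}
Let $\eps\in(0,1/2]$, and let $r\ge256$ and $n\ge r\log r\,\log(1/\eps)$ be integers. There is a seed length
\begin{equation}
d\le\log n+r^2\log r\,\log(1/\eps) \label{eq:d}
\end{equation}
such that, for every $m\ge1$, there is a $(k,\eps)$-non-malleable extractor $F:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ with
\begin{equation}
k\le\max\{2m,\log d\}+2\log(1/\eps)+7 \label{eq:k}
\end{equation}
and the following property. There is a quantum attack with $X$ uniform, in which $E$ consists of
\begin{equation}
b\le Cn(\log r)^2/r \label{eq:b}
\end{equation}
qubits and $\Pr[F(X,Y')=F(X,Y)]\ge1-\eps$. Here $C$ is an absolute constant.
\end{theorem}

The proof is given in Section~\ref{sec:prf3}. On the right side of \eqref{eq:intro2}, the first two components agree with probability $2^{-m}$. Hence the attack has error at least $1-2^{-m}-\eps$. Two choices of $r$ are of particular interest.

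\begin{corollary}\label{cor:regimes}
The conclusion of Theorem~\ref{thm:ext} holds with either of the following sets of parameters.
\begin{itemize}
\item Case (A): For fixed $\tau>0$, a suitable $c>0$ and $2^{-cn}\le\eps\le1/2$, we have $d=\log n+O(\log(1/\eps))$ and $b\le\tau n$.
\item Case (B): For $1\le\log(1/\eps)\le n/(512\log n)$, we have $d=O(n^2)$, $k=2m+O(\log(n/\eps))$ and $b=O(\log^3n\,\log(1/\eps))$.
\end{itemize}
\end{corollary}
\begin{proof}
In Case (A), let $r$ be a constant with $C(\log r)^2/r\le\tau$. In Case (B), let $r=\lfloor n/(\log n\,\log(1/\eps))\rfloor$.
\end{proof}

In Case (A), the min-entropy in \eqref{eq:k} is no larger, up to an additive constant, than in the existence bound of Dodis and Wichs~\cite{DW}, and the seed length has the same order. Yet the extractor fails when the min-entropy rate given $E$ is $1-\tau$. Taking $m=1$ rules out a non-malleable K\"onig--Terhal theorem, even one that allows any polynomial loss in the error and in the min-entropy.

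The memory in Case (B) cannot be reduced by much.

\begin{theorem}[Converse for Small Memory]\label{thm:storage}
Let $F$ be a $(k,\eps)$-non-malleable extractor. If $E$ consists of $b$ qubits and $H_{\min}(X)\ge k+b+1$, then every quantum attack has error at most $7\cdot2^b\eps$.
\end{theorem}

The proof is given in Section~\ref{sec:prf4}. It shows that an attack with constant error on such a source needs $\log(1/\eps)-O(1)$ qubits.

Finally, we turn to the protocol of~\cite{DW}. Alice sends a seed $Y$, and Bob receives $Y'$. Bob returns a fresh seed $W$ with an authentication tag, computed under the key that the extractor gives for $(X,Y')$. Alice checks the tag under her key for $(X,Y)$. Both parties then extract the final key using $W$. We take $W\in\mathbb F_{2^v}$ and the usual tag $a_0+a_1W$ under the key $(a_0,a_1)$. For a classical adversary and any $(k,\eps)$-non-malleable extractor, the analysis in~\cite{DW} shows that Alice accepts a forged seed with probability $O(\eps+2^{-v})$.

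\begin{corollary}\label{cor:dw}
In the setting of Theorem~\ref{thm:ext}, let $v\ge d$ and $m=2v$. There is a $(k,\eps)$-non-malleable extractor for which an adversary with $b$ qubits makes Alice accept a seed $W^*\ne W$ with probability at least $1-\eps$.
\end{corollary}
\begin{proof}
Write $F=(F_0,F_1)\in\mathbb F_{2^v}^2$, and identify the seeds $Y$ with distinct field elements. Put $\tilde F(x,Y):=(F_0+F_1Y,\,F_1)$. For each seed, this applies a fixed permutation to the output, so $\tilde F$ is also $(k,\eps)$-non-malleable. The adversary sends Bob the seed $Y'$ of Theorem~\ref{thm:ext}. When $F(X,Y')=F(X,Y)$, Bob's tag is $F_0+F_1(Y'+W)$. Under Alice's key, this is the correct tag for $W^*=W+Y+Y'\neq W$.
\end{proof}

\section{One-Shot Bounds}\label{sec:oneshot}

\subsection{One-Shot Bounds for Codes}
We will take linear combinations of attacks, which lead to signed measures. The first lemma converts these back into valid simulators, and also gives a lower bound on the malleability.

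\begin{lemma}\label{lem:round}
Let $\mu$ be a family of distributions on $\cS_\bot$.
\begin{itemize}
\item[(a)] Suppose that $\|\mu_s-p\,\delta_s-Q\|\le c$ for all $s$, where $p$ is real and $Q$ is a signed measure. Then $\mal(\mu)\le5c+1/(|\cS|-1)$. If $p\ge0$, then $\mal(\mu)\le3c$.
\item[(b)] If $\mu_s=p_0\delta_{\sigma(s)}+(1-p_0)\delta_\bot$ for a permutation $\sigma$ without fixed points, then $\mal(\mu)\ge p_0(1-1/|\cS|)$.
\end{itemize}
\end{lemma}

The next lemma says that every non-malleable code remains secure when each adversary may also abort. No structure is assumed of the code.

\begin{lemma}\label{lem:rect}
Let $\cC_0$ be a code with message set $\cT$, where $|\cT|\ge5$ and $\err_0(\cC_0)\le\eps_0<1/2$. Let $P_t$ be the law of the encoding of $t$. There is a message $t^*$ with the following property. For all maps $f,g$ and all sets $A,B$ of left and right shares, the measures
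\begin{equation}
\mu_t(u):=P_t\big\{\sL\in A,\ \sR\in B,\ \Dec(f(\sL),g(\sR))=u\big\}
\end{equation}
satisfy $\|\mu_t-p\,\delta_t-Q\|\le50\eps_0$ for all $t$, for some signed measure $Q$ and some $p$ with
\begin{equation}
0\le p\le P_{t^*}(A\times B)+100\eps_0. \label{eq:pbound}
\end{equation}
\end{lemma}

We now combine a game with a code $\cC_0=(\Enc_0,\Dec_0)$ whose message set is $\cT=\cS\times\mathcal W$. Let $\sigma$ be a permutation of $\cS$ without fixed points, and let $*$ be a new answer symbol. The new code $\cC$ encodes $s$ by drawing $w\sim P_W$ and $(\sL,\sR)=\Enc_0(s,w)$. Its two shares are
\begin{equation}
(\sL,x_w,*)\qquad\text{and}\qquad(\sR,y_w,*).
\end{equation}
Given $(\sL',x',a)$ and $(\sR',y',b)$, the decoder ignores $x'$ and $y'$, and outputs $\phi_{ab}(\Dec_0(\sL',\sR'))$. Here $\phi_{ab}(\bot):=\bot$ and
\begin{equation}
\phi_{ab}(s,w):=\begin{cases}s&a=b=*,\\ \sigma(s)&a\in\mathcal A,\ b\in\mathcal B,\ V(w,a,b)=1,\\ \bot&\text{otherwise.}\end{cases} \label{eq:phi}
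\end{equation}
The answers are judged against the coin stored inside $\cC_0$, so the adversaries cannot choose their own questions while keeping the message.

\begin{lemma}\label{lem:compile}
Suppose that $\cC_0$ satisfies the hypotheses of Lemma~\ref{lem:rect}, and put $M:=(|\mathcal A|+1)(|\mathcal B|+1)$. Then
\begin{equation}
\err_0(\cC)\le3\omega+450M\eps_0. \label{eq:compile}
\end{equation}
If the game is won with probability $\omega^*$ using $q$ EPR pairs, then an attack using these pairs produces $\mu_s=\omega^*\delta_{\sigma(s)}+(1-\omega^*)\delta_\bot$.
\end{lemma}

\subsection{One-Shot Bound for Extractors}
The extractors come from a hash family keyed by the source. Collisions are hard to find for any weak key, but easy to find from a small quantum encoding of a uniform key.

\begin{lemma}\label{lem:hash}
Let $n,r,\eps$ be as in Theorem~\ref{thm:ext}. There are a power of two $D\ge32n/\eps^2$, an integer $L$ such that $d:=\log D+2L$ satisfies \eqref{eq:d}, and functions $H_x$ on $[D]\times\{0,1\}^{2L}$, indexed by $x\in\{0,1\}^n$, with the following properties.
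\begin{itemize}
\item[(a)] The first component of $H_x(y,z)$ is $y$.
\item[(b)] For every nonempty $\cK\subseteq\{0,1\}^n$, every $z$, and every map $A$ of the seed set without fixed points,
\begin{equation}
\Pr_{x\in\cK,\ y\in[D]}\big[H_x(A(y,z))=H_x(y,z)\big]\le\frac\eps8+\frac d{|\cK|}, \label{eq:coll}
\end{equation}
where $x$ and $y$ are uniform and independent.
\item[(c)] There are states $\psi_x$ on $b$ qubits, with $b$ as in \eqref{eq:b}, and a measurement depending only on the seed $Y$, that always outputs a seed $Y'\ne Y$. For all $x$ and $Y$, when it is applied to $\psi_x$, we have $H_x(Y')=H_x(Y)$ with probability at least $1-\eps$.
\end{itemize}
\end{lemma}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:codes}}\label{sec:prf1}
We may assume $\tau<1/2$. Take a code from Fact~\ref{f:codes}, with $n_0$-bit shares, $m_0$-bit messages and error at most $2^{-cn_0}$. Take the game of Fact~\ref{f:magic} with
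\begin{equation}
t:=\lfloor n_0\min\{c/5,\tau/8\}\rfloor .
\end{equation}
Use $4t$ message bits to store the coin, let $\sigma$ be bitwise complementation, and apply Lemma~\ref{lem:compile}. The symbol $*$ is represented by a flag bit. The new code has $m=m_0-4t$ and shares of $n_0+4t+1$ bits. Other lengths are reached by appending at most four ignored bits. Since $M\le2^{4t+2}$,
\begin{equation}
\err_0(\cC)\le3\cdot2^{-c_0t}+1800\cdot2^{-cn_0/5}=2^{-\Omega(n)}.
\end{equation}
The attack uses $2t\le\tau n$ EPR pairs and has $\omega^*=1$.

With Fact~\ref{f:codes}(a), the rate is at least $\frac{1-3\tau/2}{2(1+\tau/2)}-o(1)$, which exceeds $1/2-\tau$ for large $n$. With Fact~\ref{f:codes}(b), we have $m\ge cn_0/5$, and the encoder and decoder run in polynomial time.

\subsection{Proof of Theorem~\ref{thm:threshold}}\label{sec:prf2}
\subsubsection{Direct Parts}
Let $\theta\in(0,1/4]$, and take the game of Fact~\ref{f:kv} with $\eta=1/2-\theta$. Since $\eta/(1-\eta)\ge1-4\theta$, it has $\omega\le2^{-q(1-4\theta)}$ and $\omega^*\ge4\theta^2$. Modify the game so that the referee rejects with probability $1-\zeta$ regardless of the answers, where
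\begin{equation}
\zeta:=\min\big\{1,\ \eps\,2^{q(1-4\theta)}/6\big\}.
\end{equation}
The modified game has classical value at most $\eps/6$ and is won with probability at least $4\theta^2\zeta$ using $q$ EPR pairs. We pad its coin so that $|\mathcal W|\ge3$.

By Fact~\ref{f:codes}(a), there are codes on the message set $\{0,1\}^m\times\mathcal W$ with arbitrarily small error $\eps_0$. Choose one with $450M\eps_0\le\eps/2$. Lemma~\ref{lem:compile} then gives a code with classical error at most $\eps$. By Lemma~\ref{lem:round}(b),
\begin{equation}
\Delta_m(q,\eps)\ge2\theta^2\zeta .
\end{equation}
The choice $\theta=1/(4q)$ gives $\zeta=\min\{1,2^q\eps/12\}$, and hence the lower bound in \eqref{eq:threshold}. If $q\ge(1+\tau)\log(1/\eps)$, the choice $\theta=\tau/(4(1+\tau))$ gives $\zeta\ge1/6$, and hence \eqref{eq:threshold2}.

\subsubsection{Converse Part}
Let the shared state be $|\psi\rangle=\sum_i\sqrt{\lambda_i}|ii\rangle$, with at most $2^q$ terms. Put $|\alpha\rangle:=\sum_i\lambda_i^{1/4}e^{\mathrm i\varphi_i}|i\rangle$, where the phases $\varphi_i$ are independent and uniform. Averaging over the phases gives
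\begin{equation}
|\psi\rangle\langle\psi|=\bbE\big[|\alpha\rangle\langle\alpha|\otimes|\bar\alpha\rangle\langle\bar\alpha|\big]-\sum_{i\ne j}\sqrt{\lambda_i\lambda_j}\,|ij\rangle\langle ij| .
\end{equation}
Both operators on the right are separable. Their traces are $Z:=(\sum_i\sqrt{\lambda_i})^2\le2^q$ and $Z-1$. An attack that uses a separable state is classical, and the output law is linear in the state. Therefore
\begin{equation}
\mu=Z\mu'-(Z-1)\mu'',\qquad\mal(\mu')\le\eps,\quad\mal(\mu'')\le\eps .
\end{equation}
Combining the simulators of $\mu'$ and $\mu''$ with the same coefficients, we meet the hypothesis of Lemma~\ref{lem:round}(a) with $c=2(2Z-1)\eps\le4\cdot2^q\eps$. Since $1/(2^m-1)\le2^{1-m}$, the upper bound in \eqref{eq:threshold} follows.

\subsection{Proof of Theorem~\ref{thm:ext}}\label{sec:prf3}
Take $H_x$, $D$, $L$ and $d$ from Lemma~\ref{lem:hash}. Let $K=2^k$ be the least power of two that is at least $64\max\{d,4^m\}/\eps^2$, so that \eqref{eq:k} holds. Let $h$ be a table with independent uniform entries in $\{0,1\}^m$, and define
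\begin{equation}
F(x,Y):=h\big(x,H_x(Y)\big).
\end{equation}
For every $h$, Lemma~\ref{lem:hash}(c) provides the required attack. It remains to show that $F$ is $(k,\eps)$-non-malleable for some $h$.

By convexity, it suffices to treat sources that are uniform on a set $\cK$ of size $K$. We bound the distance conditionally on each value of the second part $z$ of the seed. Fix $\cK$, $z$, the tampered seeds $A(y,z)\neq(y,z)$ for $y\in[D]$, and tests $T_y:\{0,1\}^m\times\{0,1\}^m\to\{0,1\}$. Write
\begin{equation}
Z_{xy}:=F(x,(y,z)),\qquad Z'_{xy}:=F(x,A(y,z)),\qquad\bar T_y(u'):=2^{-m}\sum_uT_y(u,u').
\end{equation}
We must show that, for all these choices simultaneously,
\begin{equation}
\frac1{KD}\sum_{x\in\cK}\sum_{y\in[D]}\big[T_y(Z_{xy},Z'_{xy})-\bar T_y(Z'_{xy})\big]\le\eps. \label{eq:goal}
\end{equation}

Call $(x,y)$ \emph{colliding} if $H_x(A(y,z))=H_x(y,z)$. This notion does not depend on $h$. By \eqref{eq:coll} and $d/K\le\eps/8$, the colliding pairs contribute at most $\eps/4$ to \eqref{eq:goal}.

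For the other pairs, let $y'$ denote the first part of $A(y,z)$. Join $y$ to $y'$ whenever $y'\ne y$. Each component of this graph has at most one cycle, so the graph has a proper coloring with three colors. Fix a color. By Lemma~\ref{lem:hash}(a), the variables $Z_{xy}$ with $y$ of this color are distinct entries of $h$. Condition on all the other entries.

If $y$ has the chosen color and $(x,y)$ is not colliding, then $Z'_{xy}$ is among the conditioned entries. Indeed, by Lemma~\ref{lem:hash}(a), the only unconditioned entry it could be is $Z_{xy'}$. That requires $y'$ to have the same color as $y$, so $y'=y$, and then $(x,y)$ would be colliding.

Hence the non-colliding terms of this color are conditionally independent, have mean zero, and each lie in an interval of length one. By Hoeffding's inequality, their sum exceeds $\eps KD/4$ with probability at most $\exp(-\eps^2KD/8)$. If this happens for none of the three colors, then \eqref{eq:goal} holds.

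The number of choices of the color, $z$, $\cK$, the tampered seeds and the tests is at most $3\cdot2^{2L}\cdot2^{nK}\cdot(2^d\,2^{4^m})^D$. The logarithm of this number is at most
\begin{equation}
nK+3Dd+4^mD\le\frac{\eps^2KD}{32}+\frac{\eps^2KD}{16}<\frac{\eps^2KD}8 ,
\end{equation}
where we used $D\ge32n/\eps^2$ and the choice of $K$. A union bound completes the proof.

\subsection{Proof of Theorem~\ref{thm:storage}}\label{sec:prf4}
Fix the adversary's channel. The difference of the two states in \eqref{eq:intro2} is linear in $\rho_{XE}$, so the error extends to a seminorm $\Lambda$ on classical-quantum operators. Let $\gamma$ be a state on $E$, and let $\nu\ge0$ satisfy $\max_x\nu(x)\le2^{-k}\|\nu\|$. For the input $\nu\otimes\gamma$, the pair $(Y',E')$ is independent of $X$ given $Y$. A random choice of $Y'$ is no better than the best deterministic choice, so
\begin{equation}
\Lambda(\nu\otimes\gamma)\le\eps\|\nu\| . \label{eq:product}
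\end{equation}
Let $\rho_x$ be the state of $E$ given $X=x$. For a Haar-random pure state $\gamma$, put $\nu_\gamma(x):=2^b\,\mathrm{Tr}(\gamma\rho_x)P_X(x)$. The second-moment formula for the Haar measure gives
\begin{equation}
\rho_{XE}=(2^b+1)\,\bbE[\nu_\gamma\otimes\gamma]-2^b\,P_X\otimes2^{-b}I .
\end{equation}
The measure $\nu_\gamma+P_X$ is bounded by $2^{-k}$ and has mass at least one. Applying \eqref{eq:product} to it and to $P_X$, we get $\Lambda(\nu_\gamma\otimes\gamma)\le(\|\nu_\gamma\|+2)\eps$. Since $\bbE\|\nu_\gamma\|=1$, we conclude that $\Lambda(\rho_{XE})\le3(2^b+1)\eps+2^b\eps\le7\cdot2^b\eps$.

\section{Conclusion}\label{sec:concl}
\subsection{Summary}
Classical non-malleability does not imply quantum non-malleability, either for split-state codes (Theorem~\ref{thm:codes}) or for seeded extractors (Theorem~\ref{thm:ext}). This remains so for codes near capacity and for extractors with a single output bit. What does carry over is security against small quantum resources. The error grows by at most a constant times their dimension, apart from an additive term for short messages (Theorems~\ref{thm:threshold} and~\ref{thm:storage}). For codes, this dependence is optimal up to a factor $O(q^2)$.

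\subsection{Future Research Directions}
\begin{enumerate}
\item The bounds in \eqref{eq:threshold} do not match when $m$ is much smaller than $\log(1/\eps)$. We do not know whether one-bit codes can be broken with $o(\log(1/\eps))$ shared qubits.
\item Our extractors are not explicit. It is also open whether the short seed of Case (A) and the small memory of Case (B) can be achieved together.
\item It would be interesting to know whether any natural construction from the literature fails against quantum adversaries.
\end{enumerate}

\appendices
\section{Proof of Lemma~\ref{lem:round}}
\subsection{Proof of Part (a)}
Write $\mu_s=p\,\delta_s+Q+e_s$, where $\|e_s\|\le c$. Superscripts $\pm$ denote positive and negative parts. For $u\ne s$ we have $Q(u)\ge-|e_s(u)|$. Using two different messages $s$, we get $\|Q^-\|\le2c$. Hence
\begin{equation}
\|\mu_s-p^+\delta_s-Q^+\|\le c':=3c+p^-\qquad\text{for all }s .
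\end{equation}
We may assume $c'<1$, since $\mal(\mu)\le 1$ always. The mass $p^++\|Q^+\|$ differs from $1$ by at most $c'$, so normalizing $(p^+,Q^+)$ changes the norm above by at most $c'$. Thus $\mal(\mu)\le c'$, which proves the claim for $p\ge0$.

If $p<0$, then $\mu_s(s)\ge0$ gives $Q(s)\ge p^--c$ for every $s$. For a fixed message $s_1$, we also have $\sum_{s\ne s_1}Q(s)\le1+c$. Therefore $p^-\le2c+1/(|\cS|-1)$, as required.

\subsection{Proof of Part (b)}
Let $(p,Q)$ attain $\mal(\mu)=\delta$. Since $\sigma(s)\ne s$, we have $Q(\sigma(s))\ge p_0-\delta$ for every $s$. For fixed $s$, the set $\cS\setminus\{\sigma(s)\}$ has $\mu_s$-measure zero and $Q$-measure at least $(|\cS|-1)(p_0-\delta)$. Hence $\delta\ge(|\cS|-1)(p_0-\delta)$, which is the claim.

\section{Proof of Lemma~\ref{lem:rect}}
The proof has three steps.

In Step 1, we find shares $\sfl_0,\sfl_1,\sfr_0,\sfr_1$ for which
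\begin{equation}
v:=\delta_{\Dec(\sfl_1,\sfr_1)}-\delta_{\Dec(\sfl_0,\sfr_1)}-\delta_{\Dec(\sfl_1,\sfr_0)}+\delta_{\Dec(\sfl_0,\sfr_0)}\ne0 .
\end{equation}
Suppose there are none. Then $\delta_{\Dec(\sfl,\sfr)}-\delta_{\Dec(\sfl',\sfr)}$ does not depend on $\sfr$, for any $\sfl,\sfl'$. If this difference is always zero, the decoder ignores the left share. If it is nonzero for some pair, then $\Dec(\sfl',\cdot)$ is constant for that $\sfl'$. It follows that $\Dec(\sfl,\cdot)$ is constant for every $\sfl$, so the decoder ignores the right share. In either case one adversary can decode the message and re-encode its image under a permutation without fixed points. By Lemma~\ref{lem:round}(b), this contradicts $\eps_0<1/2$.

The vector $v$ has integer entries that sum to zero, so its support has between two and four points. Choose $t^*\in\cT$ outside the support.

In Step 2, we show that for all $t$, $A$ and $B$,
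\begin{equation}
|P_t(A\times B)-P_{t^*}(A\times B)|\le12\eps_0 . \label{eq:rect}
\end{equation}
Let $f_A$ take the value $\sfl_1$ on $A$ and $\sfl_0$ elsewhere, and define $g_B$ from $\sfr_1,\sfr_0$ likewise. Pointwise,
\begin{equation}
\delta_{\Dec(f_A(\sL),g_B(\sR))}-\delta_{\Dec(\sfl_0,g_B(\sR))}-\delta_{\Dec(f_A(\sL),\sfr_0)}+\delta_{\Dec(\sfl_0,\sfr_0)}=\mathbf 1\{\sL\in A,\sR\in B\}\,v .
\end{equation}
The first three terms come from classical attacks, and the fourth is constant. Taking expectations under $P_t$, we obtain a real $p'$ and a signed $Q'$ with
\begin{equation}
\|P_t(A\times B)\,v-p'\delta_t-Q'\|\le6\eps_0\qquad\text{for all }t .
\end{equation}
Given $t$, choose $u\neq t$ in the support of $v$. Then $u\ne t^*$ and $|v(u)|\ge1$. Comparing the $u$-coordinates for $t$ and $t^*$ yields \eqref{eq:rect}.

In Step 3, let $f'$ equal $f$ on $A$ and $\sfl_0$ elsewhere. Let $g'$ equal $g$ on $B$ and $\sfr_0$ elsewhere. The output law of the attack $(f',g')$ is $\mu_t+\nu_t+\nu'_t$, where
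\begin{align}
\nu_t(u)&:=P_t\{\sL\notin A,\ \Dec(\sfl_0,g'(\sR))=u\},\\
\nu'_t(u)&:=P_t\{\sL\in A,\ \Dec(f(\sL),\sfr_0)=u,\ \sR\notin B\}.
\end{align}
For every set $\mathcal U$ of outputs, $\nu_t(\mathcal U)$ is the $P_t$-probability of a rectangle that does not depend on $t$. By \eqref{eq:rect}, $\|\nu_t-\nu_{t^*}\|\le24\eps_0$, and the same bound holds for $\nu'_t$. Let $(p,Q'')$ be a simulator for $(f',g')$, so that $p\ge0$. With $Q:=Q''-\nu_{t^*}-\nu'_{t^*}$, we have
\begin{equation}
\|\mu_t-p\,\delta_t-Q\|\le2\eps_0+48\eps_0=50\eps_0 .
\end{equation}
Evaluating this at the coordinate $t^*$ for some $t\ne t^*$ gives $Q(t^*)\ge-50\eps_0$. Evaluating it at the same coordinate for $t=t^*$ then gives $p\le\mu_{t^*}(t^*)+100\eps_0$, which implies \eqref{eq:pbound}.

\section{Proof of Lemma~\ref{lem:compile}}
For the second claim, the adversaries leave $\sL$ and $\sR$ unchanged, play the game on $x_w$ and $y_w$, and write their answers in place of $*$.

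For the first claim, fix a deterministic attack. It maps $(\sL,x,*)$ to a share with first component $f_x(\sL)$ and last component $a_x(\sL)$. Define $g_y(\sR)$ and $b_y(\sR)$ in the same way. For each coin $w$ and each of the $M$ pairs $(a,b)$, apply Lemma~\ref{lem:rect} to $f_{x_w}$, $g_{y_w}$ and the rectangle
\begin{equation}
\mathcal R_{wab}:=\{a_{x_w}(\sL)=a,\ b_{y_w}(\sR)=b\}.
\end{equation}
Denote the resulting objects by $\mu^{wab}_t$, $p_{wab}$ and $Q_{wab}$. The output law $\mu_s$ of the attack is obtained by pushing $\mu^{wab}_{(s,w)}$ forward under $\phi_{ab}$, summing over $(a,b)$, and averaging over $w$. Push-forwards do not increase the norm. Hence there is a signed measure $Q$, independent of $s$, with
\begin{equation}
\Big\|\mu_s-\sum_{w,a,b}P_W(w)\,p_{wab}\,\delta_{\phi_{ab}(s,w)}-Q\Big\|\le50M\eps_0 .
\end{equation}
The case distinction in \eqref{eq:phi} does not depend on $s$. The sum is therefore $p\,\delta_s+p_\sigma\delta_{\sigma(s)}+p_\bot\delta_\bot$, with nonnegative coefficients that do not depend on $s$. By \eqref{eq:pbound},
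\begin{equation}
p_\sigma\le\sum_wP_W(w)\sum_{a\in\mathcal A,\,b\in\mathcal B}V(w,a,b)\,P_{t^*}(\mathcal R_{wab})+100M\eps_0\le\omega+100M\eps_0 .
\end{equation}
The last inequality holds because $t^*$ does not depend on $w$. The double sum is thus the winning probability of a classical strategy whose shared randomness is $\Enc_0(t^*)$, with the answer $*$ counted as a loss.

Absorb $p_\bot\delta_\bot$ into $Q$ and discard $p_\sigma\delta_{\sigma(s)}$. Lemma~\ref{lem:round}(a) then applies with $p\ge0$ and $c=\omega+150M\eps_0$, which proves \eqref{eq:compile}.

\section{Proof of Lemma~\ref{lem:hash}}
The key is first encoded into $N=rn$ bits, and the seed selects $L$ disjoint pairs of positions. A collision will require knowing the parities of many of these pairs. Classical information amounts to knowing about a $1/r$ fraction of the positions, and hence a $1/r^2$ fraction of the pairs. A quantum memory learns a fraction of the pairs that is proportional to the excitation probability of a single position. We set
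\begin{align}
j&:=\lceil4\log r\rceil+2,&\ell&:=\lceil\log(8/\eps)\rceil,&\rho&:=j\ell+1,\\
\lambda&:=\lfloor r^2/700\rfloor,&L&:=\lambda\rho,&\kappa&:=\rho\lceil\log(8\lambda)\rceil .
\end{align}
Let $D$ be the least power of two that is at least $3jn2^\rho$. Since $\rho\ge2\ell$, we have $D\ge32n/\eps^2$. Since $r\ge256$ and $\eps\le1/2$, we have $\lambda\ge93$ and $\rho\le26\log r\,\log(1/\eps)$. It follows that $r\le n$, that $L\le N/4$, and that $j\le d\le\log n+4\lambda\rho$. The last bound implies \eqref{eq:d}.

\subsection{Choice of the Encoding and the Matchings}
Let $\xi:\{0,1\}^n\to\{0,1\}^N$ be a uniformly random map. Given distinct keys $x_1,\ldots,x_j$, define the \emph{pattern} of a position $i\in[N]$ as
\begin{equation}
\big(\xi_i(x_a)\oplus\xi_i(x_1)\big)_{a=2}^j\in\{0,1\}^{j-1}.
\end{equation}
The $N$ patterns are independent and uniform. Call a pair $\{i,i'\}$ \emph{unanimous} if $\xi_i(x_a)\oplus\xi_{i'}(x_a)$ is the same for all $a$. This happens exactly when $i$ and $i'$ have the same pattern.

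A fixed set of $r$ patterns covers at least $5n$ positions with probability at most
\begin{equation}
\binom N{5n}\big(r2^{1-j}\big)^{5n}\le\big(2r^22^{-j}\big)^{5n}\le2^{-5jn/2},
\end{equation}
because $2^{j/2}\ge2r^2$. There are at most $2^{jn}$ tuples of keys and at most $2^{jr}\le2^{jn}$ sets of patterns. We can therefore fix $\xi$ so that, for every tuple, any $r$ patterns cover fewer than $5n$ positions.

For a given tuple, let $n_1\ge n_2\ge\cdots$ be the sizes of the pattern classes. Then $n_1+\cdots+n_r<5n$, and $n_c<5n/r$ for $c>r$. The number of unanimous pairs is thus at most
\begin{equation}
\frac12\sum_cn_c^2\le\frac12\Big(25n^2+N\cdot\frac{5n}r\Big)=15n^2 . \label{eq:pairs}
\end{equation}

Now draw a \emph{matching}, that is, a uniformly random sequence of $L$ disjoint pairs. Since $L\le N/4$, each pair is uniform among at least $N^2/8$ pairs given the earlier ones. By \eqref{eq:pairs}, it is unanimous with conditional probability at most $120/r^2$. Call the matching \emph{bad} for the tuple if at least $\rho$ of its pairs are unanimous. This has probability at most
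\begin{equation}
\binom L\rho\Big(\frac{120}{r^2}\Big)^\rho\le\Big(\frac{120e\lambda}{r^2}\Big)^\rho\le2^{-\rho}.
\end{equation}
Draw $D$ matchings independently. By the Chernoff bound, more than a $2^{1-\rho}$ fraction of them are bad for a given tuple with probability at most $\exp(-2^{-\rho}D/3)\le e^{-jn}$. Taking a union bound over the tuples, we fix matchings indexed by $y\in[D]$ such that
\begin{equation}
\Pr_y[\,y\text{ is bad for }(x_1,\ldots,x_j)\,]\le2^{1-\rho}\qquad\text{for all distinct }x_1,\ldots,x_j. \label{eq:bad}
\end{equation}

\subsection{Definition of the Hash Family and Proof of Part (a)}
If $\{i,i'\}$ is the $l$-th pair of the matching $y$, put $\pi_l(x,y):=\xi_i(x)\oplus\xi_{i'}(x)$.

Fix a binary $\kappa\times2L$ matrix $G$ whose kernel contains no nonzero vector of weight less than $\rho$. A random matrix has this property with positive probability, because the number of such vectors is at most $(2e\lambda)^\rho<2^\kappa$. Index the bits of $z$ by $(l,c)\in[L]\times\{0,1\}$, and define
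\begin{equation}
H_x(y,z):=\Big(y,\ \big(z_{l,\pi_l(x,y)}\big)_{l\in[L]},\ Gz\Big).
\end{equation}
Part (a) is immediate. Moreover, $H_x(y,z\oplus u)=H_x(y,z)$ if and only if
\begin{equation}
Gu=0\qquad\text{and}\qquad u_{l,\pi_l(x,y)}=0\ \text{ for all }l. \label{eq:kernel}
\end{equation}

\subsection{Proof of Part (b)}
Put $K:=|\cK|$. We may assume $K\ge j$, since otherwise the right side of \eqref{eq:coll} exceeds $1$. Let $p_y$ be the fraction of keys in $\cK$ that collide for a given $y$.

If $p_y>0$, then $A(y,z)=(y,z\oplus u)$ for some $u\ne0$ with $Gu=0$. This vector has weight at least $\rho$. By \eqref{eq:kernel}, its nonzero entries have distinct indices $l$, and $u_{l,c}=1$ forces $\pi_l(x,y)=1-c$ for every colliding key $x$. Hence, if $j$ distinct keys all collide, the matching $y$ is bad for them.

Draw $j$ keys from $\cK$ without replacement. They all collide with probability at least $((p_y-j/K)^+)^j$. Averaging over $y$ and using \eqref{eq:bad}, we get
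\begin{equation}
\bbE_y\big[((p_y-j/K)^+)^j\big]\le2^{1-\rho}=2^{-j\ell}.
\end{equation}
By Jensen's inequality, $\bbE_y[p_y]\le2^{-\ell}+j/K\le\eps/8+d/K$, which is \eqref{eq:coll}.

\subsection{Proof of Part (c)}
Let $\beta:=2\kappa/L=2\lceil\log(8\lambda)\rceil/\lambda$. Since $\lambda\ge93$, we have $\beta\le1/4$. Define
\begin{equation}
|\varphi_x\rangle:=\bigotimes_{i=1}^N\Big(\sqrt{1-\beta}\,|0\rangle+(-1)^{\xi_i(x)}\sqrt\beta\,|1\rangle\Big).
\end{equation}
Let $\Pi$ project onto the basis strings of weight at most $2\beta N$, and let $\psi_x$ be the normalization of $\Pi|\varphi_x\rangle$. By Markov's inequality, $\langle\varphi_x|\Pi|\varphi_x\rangle\ge1/2$. The range of $\Pi$ has dimension at most $2^{Nh_2(2\beta)}$, where $h_2$ is the binary entropy. Since $\beta=O(r^{-2}\log r)$, the states $\psi_x$ fit into $b=O(n(\log r)^2/r)$ qubits.

Given the seed $(y,z)$, the adversary measures each pair of the matching $y$ in the basis
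\begin{equation}
|00\rangle,\qquad|11\rangle,\qquad\tfrac1{\sqrt2}\big(|01\rangle+|10\rangle\big),\qquad\tfrac1{\sqrt2}\big(|01\rangle-|10\rangle\big).
\end{equation}
Let $S\subseteq[L]$ be the set of pairs that give one of the last two outcomes.

First suppose that the state is $\varphi_x$. The weight-one component of the $l$-th pair is proportional to $|01\rangle+(-1)^{\pi_l(x,y)}|10\rangle$. The outcome therefore reveals $\pi_l(x,y)$ without error for every $l\in S$. The pairs are disjoint, so they belong to $S$ independently, each with probability $2\beta(1-\beta)\ge3\beta/2$. Thus $\bbE|S|\ge3\kappa$, and the Chernoff bound gives $\Pr[|S|\le\kappa]\le e^{-2\kappa/3}$.

The measurement commutes with $\Pi$. Every event therefore has at most twice as much probability under $\psi_x$ as under $\varphi_x$. So under $\psi_x$ the revealed parities are still always correct, and $|S|>\kappa$ except with probability $2e^{-2\kappa/3}\le2e^{-2\ell}\le\eps$.

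If $|S|>\kappa$, the columns of $G$ indexed by $\{(l,1-\pi_l(x,y)):l\in S\}$ are linearly dependent. The adversary finds a nonzero $u$ supported on these indices with $Gu=0$, and outputs $(y,z\oplus u)$. By \eqref{eq:kernel}, this is a collision. If $|S|\le\kappa$, the adversary flips the first bit of $z$. In both cases the new seed differs from the old one, which completes the proof.

\end{document}
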